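\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\newcommand\m{\mathfrak{m}}
\newcommand\eps{\varepsilon}
\newcommand\cA{\mathcal{A}}
\newcommand\Tor{\operatorname{Tor}}
\newcommand\spc{\mathrm{sp}}

\begin{document}

\title{On almost Noetherian rings, the Hilbert basis theorem\\ and integral extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $V$ be a non-discrete valuation ring of rank one. We prove that the Hilbert basis theorem holds for almost Noetherian $V$-algebras if and only if the residue field of $V$ is uncountable. In particular, it fails over $\mathcal{O}_{\mathbb{C}_p}$. This answers a question of Zavyalov. The positive half holds for any countably generated idempotent ideal, provided that the ring contains uncountably many elements with invertible differences. The counterexample is the ring of power-bounded elements in a completed integral extension of a Tate algebra, and its Shilov boundary is a single point. The same condition on the residue field decides whether Rees algebras of almost Noetherian rings are almost Noetherian, and whether Tate rings with an almost Noetherian ring of definition are strongly Noetherian.
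\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

There are two basic finiteness theorems for the Shilov boundary of a Tate ring. If the ring has a Noetherian ring of definition, then Dine \cite{Dine} identifies the Shilov boundary with the finite set of Rees valuations of a pseudo-uniformizer. If the ring is an affinoid algebra, finiteness is due to Berkovich \cite[Proposition~2.4.4]{Berkovich}. The first theorem does not contain the second, because the valuation ring of a field such as $\mathbb{C}_p$ is not Noetherian. Almost ring theory \cite{GR} supplies a chain condition which holds in both situations.

\begin{mydef}[Almost Noetherian rings]\label{def}
Let $V$ be a ring with an ideal $\m=\m^2$, let $R$ be a $V$-algebra and let $M$ be an $R$-module. For $\eps\in V$, we call $M$ \emph{$\eps$-finite} if $\eps M$ lies in a finitely generated submodule of $M$. The module $M$ is \emph{almost finitely generated} if it is $\eps$-finite for all $\eps\in\m$. It is \emph{almost Noetherian} if all its submodules are almost finitely generated. The ring $R$ is almost Noetherian if it is so as a module over itself.
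\end{mydef}

For $\m=V$ this is the usual Noetherian condition. The main case of interest is the maximal ideal $\m$ of a non-discrete valuation ring $V$ of rank one. In that case, algebras of finite type and of topologically finite type over $V$ are almost Noetherian. This goes back to Kiehl \cite{Kiehl}; see \cite[\S2.11]{Zavyalov} for perfectoid $V$. Further examples include the integral rings $\mathbf{B}_I^+$ of the Fargues--Fontaine curve \cite[\S2.7]{Zavyalov} and the algebras of \cite[Theorem~14.8.45]{GR2}.

To form Rees algebras, blow-ups or rational localizations within this class of rings, one needs to be able to adjoin a variable. Whether this is possible was left open by Zavyalov.

\begin{question}[{\cite[\S2.7]{Zavyalov}}]\label{Zq}
Is a polynomial ring in finitely many variables over an almost Noetherian ring again almost Noetherian?
\end{question}

Hilbert's argument does not apply. Each cancellation of a leading coefficient costs a factor $\eps$, and the number of cancellations is unbounded. The same difficulty occurs for $S$-Noetherian rings, where Anderson and Dumitrescu \cite{AD} avoid it by an anti-Archimedean hypothesis, which allows one element to absorb all powers of another. Zhang \cite{Zhang} proved almost versions of the theorems of Cohen and Eakin--Nagata, and a Hilbert basis theorem under an additional hypothesis.

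\subsection{First main theorem: The role of the residue field}

Over a valuation ring we give a complete answer.

\begin{thm}\label{main}
Let $V$ be a non-discrete valuation ring of rank one, with maximal ideal $\m$ and residue field $k$. The following are equivalent.
\begin{enumerate}[(1)]
\item The field $k$ is uncountable.
\item For every almost Noetherian $V$-algebra $R$, the ring $R[x]$ is almost Noetherian.
\item For every almost Noetherian $V$-algebra $R$ and every finitely generated ideal $I$ of $R$, the Rees algebra $R[It]$ is almost Noetherian.
\item Every complete Tate ring over $V$ with an almost Noetherian ring of definition is strongly Noetherian.
\end{enumerate}
\end{thm}

There is no restriction on the characteristic or on the value group. The fields $\mathbb{C}_p$ and $\mathbb{C}_p^\flat$ have residue field $\overline{\mathbb{F}}_p$, so we obtain the following.

\begin{cor}
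Question~\ref{Zq} has a negative answer over $\mathcal{O}_{\mathbb{C}_p}$ and over $\mathcal{O}_{\mathbb{C}_p^\flat}$.
\end{cor}

Dichotomies of this shape are known for other chain conditions. Camillo and Guralnick \cite{CG} showed that the ascending chain condition on annihilators passes to polynomial rings for algebras over an uncountable field. Roitman \cite{Roitman1,Roitman2} proved the same for the Mori property and constructed counterexamples over every countable field; see also Kerr \cite{Kerr}. We owe to these works the idea of separating the countable from the uncountable case.

\subsection{Second main theorem: Rings with many constants}

The positive half of Theorem~\ref{main} does not require a valuation ring.

\begin{thm}[Theorem~\ref{HBT}]\label{main2}
Let $V$ be any ring with an ideal $\m=\m^2$ generated by at most $\kappa$ elements, where $\kappa$ is an infinite cardinal. Let $R$ be an almost Noetherian $V$-algebra which contains more than $\kappa$ elements whose pairwise differences are units. Then every $R$-algebra of finite type is almost Noetherian.
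\end{thm}

For countably generated $\m$, this covers algebras over an uncountable field and local rings with uncountable residue field. By descent it also gives a short proof of Kiehl's theorem for every residue field (Corollary~\ref{Kiehl}). For Tate rings it has the following consequence.

\begin{cor}[Theorem~\ref{Tate} and Proposition~\ref{Shilov}]
Let $V$ be as in Theorem~\ref{main}, with $k$ uncountable, and let $\cA$ be a complete Tate ring over $V$ with an almost Noetherian ring of definition. Then every $\cA$-algebra $\mathcal{B}$ topologically of finite type has an almost Noetherian ring of definition, and is strongly Noetherian and sheafy. If $\mathcal{B}$ is uniform, its Shilov boundary is finite.
\end{cor}

We do not know whether uniformity can be dropped from the last sentence (Question~\ref{q1}).

\subsection{Third main theorem: Completed integral extensions}

Over a countable residue field, the Hilbert basis theorem already fails for completed integral extensions of Tate algebras, a class of rings studied in \cite{Dine}.

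\begin{thm}[Corollary~\ref{An}, Theorem~\ref{fail1}, Corollary~\ref{Rees}, Theorem~\ref{fail2}]\label{main3}
Let $V$ be as in Theorem~\ref{main}, with $k$ countable. For $n=1,2$ there is a complete Tate domain $\cA_n$ over $V$ with the following properties.
\begin{enumerate}[(1)]
\item The topology of $\cA_n$ is defined by a multiplicative norm, and $\cA_n$ is the completion of an integral extension of a Tate algebra in $n+1$ variables over a valued extension of $\operatorname{Frac}(V)$.
\item The ring $\cA_n^\circ$ is almost Noetherian.
\item The ring $\cA_1^\circ[x]$ is not almost Noetherian. Neither is the Rees algebra of a certain ideal of $\cA_1^\circ$ generated by a regular sequence of length two.
\item The ring $\cA_2\langle x_1,x_2\rangle$ is not Noetherian.
\end{enumerate}
\end{thm}

\subsection{Main ideas behind the proofs}

For Theorem~\ref{main2} we replace the leading coefficient of a polynomial by its value at a constant $c$. A counting argument shows that, for most $c$, the $(x-c)$-torsion of a given quotient of $R[x]$ is killed by all of $\m$. We can then lower degrees by dividing by $x-c$. Since $\m=\m^2$, errors killed by all of $\m$ do not accumulate.

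For Theorem~\ref{main3} with $n=1$, we pinch a plane with coordinates $u,w$ along infinitely many subschemes $Z_m$, in the tradition of the Noetherian counterexamples of Ferrand--Raynaud \cite{FR} and Hochster \cite{Hochster}. We list all nonzero polynomials over the residue field and let $G_m$ lift the product of the first $m$. The subscheme $Z_m$ lies on the level curve $G_m=\sigma_m$, where $|\sigma_m|$ tends to $1$. Any fixed polynomial of norm one is therefore close to invertible on $Z_m$ for large $m$, which makes the pinched ring almost Noetherian. However, the generic member $u-wx$ of the pencil of lines through the origin has a large kernel on every $Z_m$. These kernels produce an ideal of the polynomial ring which is not almost finitely generated.

\subsection{Outline of the paper}

Section~\ref{sec:basic} collects permanence properties. Section~\ref{sec:HBT} proves Theorem~\ref{main2}, and Section~\ref{sec:Tate} applies it to Tate rings. In Section~\ref{sec:construction} we construct the rings $\cA_n$ and show that $\cA_n^\circ$ is almost Noetherian. Section~\ref{sec:failure} completes the proofs of Theorems~\ref{main3} and~\ref{main}.

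\subsection{Notation and terminology}

Rings are commutative and unital, and ``countable'' includes ``finite''. A $V$-module is \emph{almost zero} if it is killed by $\m$.

When $V$ is a non-discrete valuation ring of rank one, we write $K$ for its fraction field, $\m$ for its maximal ideal and $k$ for its residue field, and we fix a nonzero $\varpi\in\m$. Hats denote $\varpi$-adic completion, and ``torsion'' means $V$-torsion. A \emph{complete Tate ring over $V$} is a ring $R[\varpi^{-1}]$, topologized by a $\varpi$-adically complete torsion-free $V$-algebra $R$. Rings of definition are always taken to be $V$-subalgebras. Seminorms are normalized to extend the absolute value of $K$.

\section{Almost Noetherian rings}\label{sec:basic}

Let $V$ be a ring with an ideal $\m=\m^2$. The elements $\eps$ for which a given module is $\eps$-finite form an ideal of $V$. Since $\m=\m^r$, it is therefore enough to check $\eps$-finiteness for products of $r$ elements of $\m$, for any one $r\geq1$. The same remark applies to the chain condition in the following standard lemma.

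\begin{lemma}\label{basic}
Let $R$ be a $V$-algebra.
\begin{enumerate}[(1)]
\item For an $R$-module $M$, the following are equivalent:
\begin{enumerate}[(a)]
\item $M$ is almost Noetherian;
\item every countably generated submodule of $M$ is almost finitely generated;
\item for every chain of submodules $M_1\subseteq M_2\subseteq\cdots$ and every $\eps\in\m$, there is an $i$ with $\eps M_j\subseteq M_i$ for all $j$.
\end{enumerate}
\item Submodules, quotients and extensions of almost Noetherian modules are almost Noetherian.
\item If $R$ is almost Noetherian, so is every almost finitely generated $R$-module.
\item If $R\to R'$ is faithfully flat and the ring $R'$ is almost Noetherian, so is $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Clearly (a) implies (b). It implies (c) by considering $\bigcup_j M_j$. Suppose that a submodule $N$ is not $\eps$-finite. Choose inductively finitely generated submodules $N_1\subseteq N_2\subseteq\cdots$ of $N$ with $\eps N_{j+1}\not\subseteq N_j$. This chain violates (c), and its union violates (b).

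(2) Only extensions need an argument. Let $M'$ and $M/M'$ be almost Noetherian, let $(M_j)$ be a chain in $M$, and let $\eps,\eps'\in\m$. For large $i$ and all $j\geq i$ we have $\eps(M_j\cap M')\subseteq M_i$ and $\eps'M_j\subseteq M_i+M'$. Hence $\eps\eps'M_j\subseteq M_i$.

(3) By (2), finitely generated modules are almost Noetherian. Let $N\subseteq M$ and suppose that $\eps M\subseteq M_0$ with $M_0\subseteq M$ finitely generated. Then $\eps N\subseteq N\cap M_0$, and $N\cap M_0$ is $\eps'$-finite for every $\eps'\in\m$.

(4) Use (c) and the equality $IR'\cap R=I$ for ideals $I$ of $R$.
\end{proof}

\begin{prop}\label{completion}
Let $V$ be a non-discrete valuation ring of rank one and let $R$ be a $V$-algebra. If $R/\varpi R$ is almost Noetherian, then so is $\widehat R$.
\end{prop}

\begin{proof}
As $\widehat R/\varpi\widehat R=R/\varpi R$, we may assume that $R=\widehat R$. Let $I$ be an ideal, and let $I'$ be the ideal of all elements which some power of $\varpi$ multiplies into $I$.

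Let $\eps\in\m$ satisfy $|\eps|>|\varpi|$, and write $\varpi=\tau\eps$ with $\tau\in\m$. There are $g_1,\dots,g_r\in I'$ with $\eps I'\subseteq(g_1,\dots,g_r)+\varpi R$. Thus every $h\in I'$ satisfies
\[
\eps h=\sum_i b_ig_i+\tau\cdot\eps h'
\]
for some $b_i,h'\in R$, and necessarily $h'\in I'$. The ring $R$ is $\tau$-adically complete and separated, so iterating this equation gives $\eps I'\subseteq(g_1,\dots,g_r)$. Every element of $\m$ is a multiple of such an $\eps$, so $I'$ is almost finitely generated.

Now fix one such $\eps$, and choose $s$ such that $I_0=(\varpi^sg_1,\dots,\varpi^sg_r)$ lies in $I$. Then $I'/I_0$ is an almost finitely generated module over $R/\varpi^{s+1}R$. This ring is almost Noetherian by Lemma~\ref{basic}(2). By Lemma~\ref{basic}(3), the submodule $I/I_0$ is almost finitely generated, and hence so is $I$.
\end{proof}

\section{The Hilbert basis theorem}\label{sec:HBT}

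In this section $V$ is a ring with an ideal $\m=\m^2$ generated by at most $\kappa$ elements, where $\kappa$ is infinite. We fix an almost Noetherian $V$-algebra $R$ and a subset $\Omega\subseteq R$ such that $c-c'\in R^\times$ for all distinct $c,c'\in\Omega$.

\begin{thm}\label{HBT}
If $\Omega$ has more than $\kappa$ elements, then every $R$-algebra of finite type is almost Noetherian.
\end{thm}

The size of $\Omega$ enters through the following lemma.

\begin{lemma}\label{generic}
Let $J$ be a countably generated ideal of $R[x]$. For all but at most $\kappa$ elements $c\in\Omega$, the kernel of multiplication by $x-c$ on $R[x]/J$ is almost zero.
\end{lemma}

\begin{proof}
The ideal $J$ is the union of an ascending sequence of finitely generated ideals, and kernels commute with filtered colimits. So we may assume that $J=(f_1,\dots,f_r)$, with all $f_j$ of degree at most $d$. Let $T_c$ be the kernel in question, and let $Q\subseteq R[x]/J$ be the image of the polynomials of degree less than $d$. This is an almost Noetherian $R$-module.

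We claim that $T_c\subseteq Q$. Suppose that $(x-c)h=\sum_j g_jf_j$, and write $g_j=g_j(c)+(x-c)g_j'$. Then
\[
(x-c)\Bigl(h-\sum_j g_j'f_j\Bigr)=\sum_j g_j(c)f_j .
\]
The right side has degree at most $d$ and $x-c$ is monic. So $h-\sum_j g_j'f_j$ has degree less than $d$, proving the claim.

The elements $x-c$, for $c\in\Omega$, are pairwise comaximal, so the sum of the $T_c$ in $Q$ is direct. By Lemma~\ref{basic}(1c), each $\eps\in\m$ therefore kills all but finitely many $T_c$. Now let $\eps$ run through a set of at most $\kappa$ generators of $\m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{HBT}]
The hypothesis on $\Omega$ passes to $R[x]$, so it suffices to show that $R[x]$ is almost Noetherian. By Lemma~\ref{basic}(1b), we need only consider a countably generated ideal $N=(f_1,f_2,\dots)$. Fix $\eps\in\m$, and put
\[
N_i=(f_1,\dots,f_i),\qquad J_i=N_i+\eps N .
\]
Each $J_i$ is countably generated. By Lemma~\ref{generic}, we can choose one $c\in\Omega$ such that, for every $i$, the kernel of $x-c$ on $R[x]/J_i$ is almost zero.

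For an ideal $I$ of $R[x]$, let $I(c)\subseteq R$ be its image under evaluation at $c$. Since $R$ is almost Noetherian, there is an $i$ with $\eps N(c)\subseteq N_i(c)$. Put $J=J_i$. Then
\begin{equation}\label{values}
J(c)=(f_1(c),\dots,f_i(c)).
\end{equation}
Let $d$ bound the degrees of $f_1,\dots,f_i$. Let $J_{\leq d}$ be the $R$-module of elements of $J$ of degree at most $d$, and let $J'$ be the ideal which it generates.

We show by induction on the degree that $\m h\subseteq J'$ for every $h\in J$. This is clear if $\deg h\leq d$. Otherwise, \eqref{values} gives $r_1,\dots,r_i\in R$ such that $h-\sum_j r_jf_j$ vanishes at $c$. Thus
\[
h-\sum_j r_jf_j=(x-c)h',\qquad \deg h'<\deg h .
\]
The left side lies in $J$, so $\m h'\subseteq J$ by the choice of $c$. The induction hypothesis applies to $\eta h'$ for each $\eta\in\m$, and gives $\m h'=\m^2h'\subseteq J'$. Since $f_1,\dots,f_i\in J'$, we get $\m h\subseteq J'$.

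The module $J_{\leq d}$ is a submodule of $R^{d+1}$, so it is almost finitely generated. Hence $J'$ is an almost finitely generated ideal. We have $J'\subseteq N$, and $\eps\eps'N\subseteq\eps'J\subseteq J'$ for all $\eps'\in\m$. So $N$ is $\eps\eps'\eps''$-finite for all $\eps',\eps''\in\m$. As $\eps$ was arbitrary, $N$ is almost finitely generated.
\end{proof}

The maximal ideal of a valuation ring of rank one is countably generated. Theorem~\ref{HBT} therefore yields a criterion which is valid for every residue field.

\begin{cor}\label{Kiehl}
Let $V\subseteq V'$ be an extension of non-discrete valuation rings of rank one, where $V'$ has uncountable residue field. Let $R$ be a $V$-algebra such that $R\otimes_VV'$ is almost Noetherian. Then every $R$-algebra of finite type is almost Noetherian.

In particular, every algebra of finite type over a non-discrete valuation ring of rank one is almost Noetherian.
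\end{cor}

\begin{proof}
For the first assertion, let $\Omega\subseteq V'$ be a set of representatives of the residue field. Apply Theorem~\ref{HBT} to $R\otimes_VV'$, and descend by Lemma~\ref{basic}(4).

For the second, let $V'$ be the valuation ring of the Gauss absolute value on a rational function field over $K$ in uncountably many variables. The ring $V'$ is almost Noetherian: given a nonzero ideal $I$ and $\eps\in\m$, any $a\in I$ with $|a|>|\eps|\sup_{b\in I}|b|$ satisfies $\eps I\subseteq aV'$. Now take $R=V$.
\end{proof}

\section{Tate rings and the Shilov boundary}\label{sec:Tate}

From now on, $V$ is a non-discrete valuation ring of rank one.

\begin{thm}\label{Tate}
Suppose that $k$ is uncountable. Let $\cA$ be a complete Tate ring over $V$ with an almost Noetherian ring of definition. Then every $\cA$-algebra topologically of finite type has an almost Noetherian ring of definition, and is strongly Noetherian and sheafy.
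\end{thm}

\begin{proof}
Let $R$ be the given ring of definition. By Theorem~\ref{HBT} and Proposition~\ref{completion}, the ring $R\langle x_1,\dots,x_r\rangle$ is almost Noetherian for every $r$. Its ideals are $\varpi$-finite, so $\cA\langle x_1,\dots,x_r\rangle$ is Noetherian. In any topological quotient of the latter ring, the image of $R\langle x_1,\dots,x_r\rangle$ is an almost Noetherian ring of definition. Strongly Noetherian Tate rings are sheafy by \cite[Theorem~2.2]{Huber}.
\end{proof}

The Shilov boundary of $\cA$ is the smallest closed subset of the Berkovich spectrum on which every $f\in\cA$ attains its spectral seminorm $|f|_\spc$. It exists by a theorem of Guennebaud; see \cite[\S2]{Dine}. The next statement is elementary and holds for every $k$.

\begin{prop}\label{Shilov}
A uniform complete Tate ring $\cA$ over $V$ with an almost Noetherian ring of definition $R$ has finite Shilov boundary.
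\end{prop}

\begin{proof}
By uniformity, the unit ball of $|\cdot|_\spc$ lies in $\varpi^{-s}R$ for some $s$. So it is an almost Noetherian $R$-module.

Suppose that the Shilov boundary $\mathcal{S}$ is infinite. As it is Hausdorff, it contains pairwise disjoint nonempty open subsets $U_1,U_2,\dots$. By minimality of $\mathcal{S}$, there is an $f_j\in\cA$ whose maximum on $\mathcal{S}\setminus U_j$ is smaller than $|f_j|_\spc$. Fix $\eps\in\m$ with $|\eps|^2>|\varpi|$. After raising $f_j$ to a power and scaling by $K^\times$, we have
\[
|\eps|<|f_j|_\spc\leq1,\qquad v(f_j)\leq|\varpi|\quad\text{for all }v\in\mathcal{S}\setminus U_j .
\]
There is an $i$ with $\eps f_{i+1}\in Rf_1+\dots+Rf_i$. Evaluating at a point of $U_{i+1}$ where $f_{i+1}$ attains its maximum gives $|\eps|^2<|\varpi|$, a contradiction.
\end{proof}

\section{An almost Noetherian integral extension}\label{sec:construction}

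In this section and the next, $k$ is countable and $n\geq1$ is a fixed integer.

Give $K(a_1,a_2,\dots)$ the Gauss absolute value. Let $W'$ be its valuation ring, and let $W$ be the valuation ring of the subfield $K(a_1^2,a_2^2,\dots)$. Both have the same value group as $V$, and the residue field $k_W$ of $W$ is countable. For a finite set $S$ of positive integers, put $a_S=\prod_{m\in S}a_m$. The reductions of the $a_S$ are linearly independent over $k_W$, so they form a basis of $W'$ over $W$. Set
\[
P=W[u_1,\dots,u_n,w],\qquad P'=W'[u_1,\dots,u_n,w]=\bigoplus_S Pa_S .
\]
We write $|\cdot|$ for the Gauss norm on polynomial rings and a bar for reduction modulo $\m$. A polynomial is \emph{primitive} if it has norm $1$. Since the Gauss norm is multiplicative, a primitive polynomial is a non-zero-divisor modulo every $\varpi^s$, and the quotient by it is torsion-free.

We now make the following choices, for all $m\geq1$.
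\begin{itemize}
\item Let $\gamma_1=w,\gamma_2,\gamma_3,\dots\in P$ be lifts of all the nonzero elements of $k_W[u_1,\dots,u_n,w]$, each involving the same monomials as its reduction. Put $G_m=\gamma_1\cdots\gamma_m$. Then $G_m$ and $\overline{G}_m$ have the same order of vanishing $d_m\geq1$ at the origin.
\item Choose $\sigma_m\in\m$ with $\prod_m|\sigma_m|>0$. This is possible because $V$ is not discrete. Choose $r_m\geq1$ with $\sigma_m^{r_m}\in\varpi^mV$.
\item Choose integers $e_{m,i}\geq1$ with $\overline{G}_m(w^{e_{m,1}},\dots,w^{e_{m,n}},w)\neq0$, for instance $e_{m,i}=(1+\deg G_m)^i$. Put $\ell_{m,i}=(u_i-w^{e_{m,i}})^{d_mr_m}$.
\end{itemize}
Define
\[
J_m=(\ell_{m,1},\dots,\ell_{m,n},\,G_m-\sigma_m)\subseteq P,\qquad B_m=P/J_m .
\]
Put $J_S=\bigcap_{m\in S}J_m$, with $J_\emptyset=P$. We have $J_SJ_{S'}\subseteq J_{S\cup S'}\subseteq J_{S\triangle S'}$, where $\triangle$ denotes symmetric difference. Therefore
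\[
R=\bigoplus_S J_Sa_S
\]
is a ring with $P\subseteq R\subseteq P'$. In particular, $R$ is integral over $P$.

\begin{thm}\label{AN}
The ring $R/\varpi R$ is almost Noetherian.
\end{thm}

We divide the proof into three lemmas.

\begin{lemma}\label{flat}
The sequence $\ell_{m,1},\dots,\ell_{m,n},G_m-\sigma_m$ is regular in $P$. The ring $B_m$ is torsion-free, and $w$ is a non-zero-divisor in $B_m$. The module $P'/R$ is torsion-free.
\end{lemma}

\begin{proof}
Each $\ell_{m,i}$ is monic in $u_i$, so the $\ell_{m,i}$ form a regular sequence. The quotient by them has a finite filtration whose graded pieces are copies of
\[
P/(u_1-w^{e_{m,1}},\dots,u_n-w^{e_{m,n}})\cong W[w].
\]
On each piece, $G_m-\sigma_m$ acts by a primitive polynomial, hence injectively and with torsion-free cokernel. This proves that the whole sequence is regular and that $B_m$ is torsion-free. In $B_m$, the element $w$ divides $G_m=\sigma_m$, so it is a non-zero-divisor. Finally, $P'/R\cong\bigoplus_S P/J_S$, and $P/J_S$ embeds in $\prod_{m\in S}B_m$.
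\end{proof}

\begin{lemma}\label{thin}
Let $g\in P$ be primitive. Then $\sigma_m\in J_m+(\varpi,g)$ for all sufficiently large $m$.
\end{lemma}

\begin{proof}
There are an index $j$ and an element $\theta\in\m$ with $g-\gamma_j\in\theta P$. For $m\geq j$ we then have $G_m\equiv\theta q_m\pmod g$ for some $q_m\in P$. For large $m$ we also have $|\sigma_m|>|\theta|$, and thus
\[
\sigma_m\bigl(1-(\theta/\sigma_m)q_m\bigr)\in J_m+(g),\qquad\theta/\sigma_m\in\m .
\]
Elements of $\m$ are nilpotent modulo $\varpi$, so the second factor is a unit modulo $\varpi$.
\end{proof}

\begin{lemma}\label{quotient}
For every primitive $g\in P$, the ring $R/(\varpi,g)R$ is almost Noetherian.
\end{lemma}

\begin{proof}
Fix $\eps\in\m$. Choose $j$ so large that Lemma~\ref{thin} applies to all $m>j$ and that $\prod_{m>j}|\sigma_m|\geq|\eps|$. Write $[j]=\{1,\dots,j\}$, and consider the ring
\[
R_j=\bigoplus_S J_{S\cap[j]}\,a_S,\qquad R\subseteq R_j\subseteq P' .
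\]
It contains the valuation ring $W_j=W[a_m:m>j]$, whose maximal ideal is $\m W_j$. The ring $P'$ is free of rank $2^j$ over $W_j[u_1,\dots,u_n,w]$, and $R_j$ is a submodule of it. So $R_j$ is almost Noetherian by Corollary~\ref{Kiehl}.

The $P$-module $R_j/R$ is the direct sum of the modules $J_{S\cap[j]}/J_S$. The summand indexed by $S$ is killed by $\prod_{m\in S,\,m>j}J_m$. Its Koszul homology with respect to $\varpi,g$ is killed by this ideal and by $(\varpi,g)$. By Lemma~\ref{thin} it is killed by $\prod_{m\in S,\,m>j}\sigma_m$, and hence by $\eps$. The exact sequence
\[
H_1(\varpi,g;R_j/R)\longrightarrow R/(\varpi,g)R\xrightarrow{\ \varphi\ }R_j/(\varpi,g)R_j\longrightarrow H_0(\varpi,g;R_j/R)
\]
now shows that $\eps$ kills the kernel and the cokernel of the ring map $\varphi$.

Let $I$ be an ideal of $R/(\varpi,g)R$. The ideal generated by $\varphi(I)$ is $\eps$-finite. So there are $y_1,\dots,y_r\in I$ such that $\eps\varphi(I)$ lies in the ideal generated by the $\varphi(y_i)$. A second factor $\eps$ moves the coefficients into the image of $\varphi$, and a third kills $\ker\varphi$. Hence $\eps^3I\subseteq(y_1,\dots,y_r)$. Every element of $\m$ is a multiple of a cube of an element of $\m$, so $I$ is almost finitely generated.
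\end{proof}

\begin{proof}[Proof of Theorem~\ref{AN}]
Let $I$ be an ideal of $R$ containing $\varpi$, and let $\eps\in\m$. Choose $h_0\in I$ with $|h_0|>|\eps|\sup_{h\in I}|h|$, and write $h_0=\alpha g$ with $\alpha\in V$ and $g\in P'$ primitive. Put
\[
I'=\{h\in R\mid\alpha h\in I\}.
\]
Because $P'/R$ is torsion-free, we have $g\in I'$ and $\eps I\subseteq\alpha I'\subseteq I$.

The element $g$ lies in $P[a_1,\dots,a_j]$ for some $j$, and this ring is finite free over $P$. Let $g_0\in P$ be the norm of $g$. It is primitive, since the reduction of $P[a_1,\dots,a_j]$ is a domain in which $\overline g\neq0$. By the Cayley--Hamilton theorem, $g_0\in gP[g]\subseteq gR$. Thus $I'$ contains $\varpi$ and $g_0$.

By Lemma~\ref{quotient}, the ideal $I'$ is almost finitely generated. So $I$ is $\eps\eps'$-finite for every $\eps'\in\m$, as required.
\end{proof}

\begin{cor}\label{An}
The Tate ring $\cA_n=\widehat R[\varpi^{-1}]$ is a domain whose topology is defined by the Gauss norm. It is the completion of an integral extension of the Tate algebra $\widehat P[\varpi^{-1}]$, and its Shilov boundary is a single point. The ring $\cA_n^\circ=\widehat R$ is almost Noetherian.
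\end{cor}

\begin{proof}
By Lemma~\ref{flat}, $R/\varpi^sR$ embeds in $P'/\varpi^sP'$ for every $s$. Hence $\widehat R\subseteq\widehat{P'}$, and $\widehat R$ is the unit ball of the Gauss norm on $\cA_n$. This norm is multiplicative. So $\cA_n$ is a domain, $\cA_n^\circ=\widehat R$, and the norm is the only point of the Shilov boundary. The subring generated by $\widehat P[\varpi^{-1}]$ and $R$ is dense, and it is integral over $\widehat P[\varpi^{-1}]$. The last assertion follows from Theorem~\ref{AN} and Proposition~\ref{completion}.
\end{proof}

\section{Failure of the Hilbert basis theorem}\label{sec:failure}

We keep the notation of Section~\ref{sec:construction}. Write $x=(x_1,\dots,x_n)$ and $f_i=u_i-wx_i$. The $f_i$ form a regular sequence in $P[x]$, with quotient
\[
D=P[x]/(f_1,\dots,f_n)=W[w,x].
\]
All Tor groups below are taken over $P[x]$. Lemma~\ref{thin} says that any fixed primitive element of $P$ is close to invertible on $B_m/\varpi B_m$ for large $m$. The next lemma shows that the $f_i$ behave very differently.

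\begin{lemma}\label{thick}
For $1\leq s\leq m$, the module $\Tor_n(B_m[x],D/\varpi^sD)$ contains an element whose annihilator in $V$ is $\varpi^sV$.
\end{lemma}

\begin{proof}
We drop the index $m$ from $G,\sigma,d,r,\ell_i$. The image of $G$ in $D$ is
\[
G(wx_1,\dots,wx_n,w)=w^d\,\Gamma
\]
for some $\Gamma\in D$. Modulo $w$, the polynomial $\overline\Gamma$ is the lowest homogeneous form of $\overline G$ evaluated at $(x_1,\dots,x_n,1)$. So $w$ does not divide $\overline\Gamma$.

The polynomial $w^d\Gamma-\sigma$ is primitive. Hence it is a non-zero-divisor on $D/\varpi^sD$, and $C=D/(w^d\Gamma-\sigma)$ is torsion-free. By Lemma~\ref{flat}, we may resolve $B_m[x]$ by the Koszul complex on $\ell_1,\dots,\ell_n,G-\sigma$. This gives
\[
\Tor_n(B_m[x],D/\varpi^sD)\cong H_n(\ell_1,\dots,\ell_n;C/\varpi^sC)=\{z\in C/\varpi^sC\mid\ell_iz=0\text{ for all }i\}.
\]
The image of each $\ell_i$ in $D$ is divisible by $w^{dr}$. In $C$ we have $w^{dr}\Gamma^r=\sigma^r\in\varpi^mC$. So the class of $\Gamma^r$ belongs to the module on the right.

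Finally, $\Gamma^r\notin\m C$, because $C/\m C=k_W[w,x]/(w^d\overline\Gamma)$ and $w$ does not divide $\overline\Gamma^{\,r}$. As $C$ is torsion-free, $\alpha\Gamma^r\in\varpi^sC$ is therefore impossible for $\alpha\in V$ with $|\alpha|>|\varpi^s|$.
\end{proof}

\begin{thm}\label{fail1}
Let $n=1$, and write $u=u_1$ and $f=u-wx$. The ring
\[
Q=R[x]/(\varpi,f)=\cA_1^\circ[x]/(\varpi,f)
\]
is not almost Noetherian. In particular, neither $\cA_1^\circ[x]$ nor $\cA_1^\circ\langle x\rangle$ is almost Noetherian.
\end{thm}

\begin{proof}
Let $N$ be the kernel of the ring map $Q\to P'[x]/(\varpi,f)$. We have
\[
Q=\bigoplus_S Q_Sa_S,\qquad N=\bigoplus_S N_Sa_S,
\]
where $Q_S=J_S[x]/(\varpi,f)J_S[x]$ and $N_S$ is the kernel of $Q_S\to D/\varpi D$. In particular,
\[
N_{\{m\}}\cong\Tor_1(B_m[x],D/\varpi D).
\]
Fix $\eps\in\m$ with $|\eps|>|\varpi|$. By Lemma~\ref{thick}, $\eps N_{\{m\}}\neq0$ for every $m$.

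Any finite subset of $N$ lies in $\bigoplus_{S\subseteq[j]}N_Sa_S$ for some $j$. Let $m>j$. We claim that every element of the ideal generated by this sum has zero component at $\{m\}$. Such a component is a sum of products
\[
(y\,a_{S\cup\{m\}})\cdot(z\,a_S),\qquad S\subseteq[j],\quad y\in J_{S\cup\{m\}}[x],\quad z\in N_S .
\]
The class $z$ is represented by an element of $(\varpi,f)P[x]$, and $y\in J_m[x]$. So $yz$ is represented by an element of $(\varpi,f)J_m[x]$, which vanishes in $Q_{\{m\}}$. This proves the claim.

It follows that no finitely generated subideal of $N$ contains $\eps N$.
\end{proof}

\begin{cor}\label{Rees}
The elements $w,u$ form a regular sequence in $\cA_1^\circ$, and the Rees algebra of the ideal $(w,u)$ is not almost Noetherian.
\end{cor}

\begin{proof}
The module $H=P'/R$ is torsion-free, so $\widehat{P'}/\widehat R=\widehat H$. This embeds in the product of the completions of the modules $P/J_S$. Each of these completions is torsion-free and is killed by $\prod_{m\in S}(G_m-\sigma_m)$, which is congruent to $\pm\prod_{m\in S}\sigma_m$ modulo $w$. Hence multiplication by $w$ is injective on $\widehat H$.

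Consequently $\widehat R/w\widehat R$ embeds in the domain $\widehat{P'}/w\widehat{P'}=\widehat{W'}\langle u\rangle$, so $w,u$ is a regular sequence in $\widehat R$. Therefore $\widehat R[u/w]\cong\widehat R[x]/(f)$. The Rees algebra surjects onto this ring via $t\mapsto1/w$, and hence onto $Q$. Now apply Theorem~\ref{fail1}.
\end{proof}

With one more variable, the failure is visible after inverting $\varpi$.

\begin{thm}\label{fail2}
Let $n=2$. The ideal $(f_1,f_2)$ of $\cA_2\langle x_1,x_2\rangle$ is not closed. In particular, this ring is not Noetherian.
\end{thm}

\begin{proof}
Put $M_m=J_m[x]/(f_1,f_2)J_m[x]$. By Lemma~\ref{flat}, the leading coefficient $-w$ of $f_1$ is a non-zero-divisor in $B_m$. Hence
\[
\Tor_1(J_m[x],D)\cong\Tor_2(B_m[x],D)=\{h\in B_m[x]\mid f_1h=f_2h=0\}=0 .
\]
The long exact sequence for multiplication by $\varpi^m$ on $D$ then identifies the kernel of $\varpi^m$ on $M_m$ with
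\[
\Tor_1(J_m[x],D/\varpi^mD)\cong\Tor_2(B_m[x],D/\varpi^mD).
\]
By Lemma~\ref{thick}, there is an element $z_m\in M_m$ whose annihilator in $V$ is $\varpi^mV$.

The $P[x]$-module $M_m$ is almost Noetherian by Corollary~\ref{Kiehl}. Its torsion submodule is therefore $\varpi$-finite, and so is killed by a power of $\varpi$. It follows that $\bigcap_s\varpi^sM_m$ contains no nonzero torsion element.

Let $E=\widehat R\langle x\rangle$, and suppose that $(f_1,f_2)E[\varpi^{-1}]$ is closed. By the open mapping theorem, there is an integer $b\geq0$ with
\[
\varpi^b\bigl(E\cap(f_1,f_2)E[\varpi^{-1}]\bigr)\subseteq(f_1,f_2)E .
\]
Take $m>b$ and represent $z_m$ by $h\in J_m[x]$. Since $z_m$ is torsion, $ha_m$ lies in the intersection on the left. So $\varpi^bha_m\in(f_1,f_2)E$. Reduce to $E/\varpi^sE=R[x]/\varpi^sR[x]$ and take the component at $\{m\}$. This gives $\varpi^bz_m\in\varpi^sM_m$ for every $s$. Hence $\varpi^bz_m=0$, which contradicts $m>b$.

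The last assertion follows because all ideals of a Noetherian Banach algebra over $\widehat K$ are closed \cite[Proposition~3.7.2/2]{BGR}.
\end{proof}

This completes the proof of Theorem~\ref{main3}.

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $k$ is uncountable. Then (2) and (3) follow from Theorem~\ref{HBT}, with $\Omega$ given by a set of representatives of $k$ in $V$, and (4) follows from Theorem~\ref{Tate}.

Suppose that $k$ is countable. By Corollary~\ref{An}, the rings $\cA_1^\circ$ and $\cA_2^\circ$ are almost Noetherian rings of definition. Statement (2) fails by Theorem~\ref{fail1}, statement (3) by Corollary~\ref{Rees}, and statement (4) by Theorem~\ref{fail2}.
\end{proof}

We end with two questions which our arguments do not settle.

\begin{question}\label{q1}
Does every complete Tate ring over $V$ with an almost Noetherian ring of definition have finite Shilov boundary?
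\end{question}

The answer is positive for uniform Tate rings by Proposition~\ref{Shilov}, and for affinoid algebras by \cite{Berkovich}. The analogue for Noetherian rings of definition is proved in \cite{Dine}.

\begin{question}
Suppose that $k$ is countable, and let $R$ be a $V$-algebra such that $R[x]$ is almost Noetherian. Must $R[x,y]$ be almost Noetherian?
\end{question}

For the ascending chain condition on annihilators, the corresponding question has a negative answer \cite{CH}.

\end{document}
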